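\documentclass[runningheads]{llncs}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\calT}{\mathcal{T}}
\newcommand{\LTLt}{\ensuremath{\mathrm{LTL}_{\calT}}}
\newcommand{\Prev}{{\ominus}}
\newcommand{\Next}{{\bigcirc}}
\newcommand{\Always}{\square}
\newcommand{\phiB}{\varphi_{\mathbb{B}}}
\newcommand{\phiEx}{\varphi^{\mathit{extra}}}
\newcommand{\VR}{\mathit{VR}}
\newcommand{\Real}{\mathsf{Real}}
\newcommand{\BC}{\mathsf{B}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\Leq}{\mathsf{Leq}}
\newcommand{\Succ}{\mathsf{Succ}}
\newcommand{\win}{\mathsf{win}}
\newcommand{\lose}{\mathsf{lose}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}

\title{The Decidability Frontier of\\ Realizability Modulo Theories with Lookback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Realizability Modulo Theories with Lookback}
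\authorrunning{}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We determine when realizability of LTL modulo a first-order theory is
decidable if atoms may compare data from different instants.
Rodríguez and Sánchez proved decidability without such comparisons, for
theories whose $\exists^*\forall^*$ fragment is decidable. We describe the
permitted comparisons by a finite graph, called a pattern, and give a
necessary and sufficient condition for every pattern and every theory.
Each pattern has a height. For finite height $L$, realizability is decidable
exactly when sentences with $2L$ quantifier blocks are. The earlier theorem
is one direction of the case $L=1$. For infinite height, realizability is
decidable exactly when the theory is decidable and any finitely many atoms
and variables define only finitely many relations. If this finiteness fails,
the problem is undecidable for safety specifications, and is not arithmetical
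for full LTL. Every decidable case is solved by a Boolean abstraction.
Finally, we identify all sets of linear constraints, and all linear orders,
for which unrestricted lookback is decidable.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A temporal specification is realizable if some system satisfies it against
every behaviour of its environment. For propositional LTL this is
decidable~\cite{PR89}. Specifications that handle numbers or other data are
more naturally written in \LTLt, whose atoms come from a first-order theory
$\calT$. Rodríguez and Sánchez~\cite{RS23} showed that \LTLt{} realizability
is decidable whenever the $\exists^*\forall^*$ fragment of $\calT$ is. Their
\emph{Boolean abstraction} replaces the literals by Boolean variables, and
adds a requirement describing which combinations of literals each player can
enforce.

However, an atom of \LTLt{} sees the values of one instant only, and
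\cite{RS23} leaves open how data can be carried across time without losing
decidability. Partial answers are known. If atoms can look back at earlier
values, realizability is decidable for $(\QQ,<)$ and undecidable for
$(\ZZ,<)$~\cite{BP22}, and several fragments are decidable over finite
traces~\cite{Win25}. In this paper we give an exact criterion. It depends on
the theory, and on which variables may be compared at which distances in time.

\begin{example}
\label{ex:one}
Let the environment control $x$ and $u$, let the system control $y$, and
write $\Prev^i v$ for the value of $v$ from $i$ instants ago. Consider
\[
 \Always\big(\Prev^2x<\Prev y\ \wedge\ \neg(\Prev^2x<u\ \wedge\ u<\Prev y)\big).
\]
The system must answer each $x$ by a larger $y$ one instant later. It loses
if, after one more instant, the environment finds a value $u$ strictly in
between. This is realizable over $\ZZ$ and not over $\QQ$.

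Each value of $x$ starts a separate exchange that lasts three instants. We
will see that such specifications can be decided in every decidable theory.
If $u$ is replaced by $x$, the exchanges are linked into infinite chains.
Specifications of that shape can be decided only in very special theories.\qed
\end{example}

We record the permitted comparisons in a finite graph, the \emph{pattern}.
Its \emph{height} measures for how many steps data can be handed on. On the
side of the theory, the relevant property is that finitely many atoms and
finitely many reusable variables define only finitely many relations. We call
such theories \emph{tame}.

Our contributions are the following.
(1)~We classify all pairs of a pattern and a theory (Thm.~\ref{thm:main}).
For finite height $L$, realizability is decidable if and only if the sentences
with $2L$ quantifier blocks are decidable. For infinite height, it is
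decidable if and only if the theory is decidable and tame. The case $L=1$
contains the theorem of~\cite{RS23} and its converse.
(2)~We extend Boolean abstraction to lookback, and the extension solves every
decidable case (Thm.~\ref{thm:upper}).
(3)~We prove that, for infinite height, \emph{every} theory that is not tame
has a $\Sigma^1_1$-hard and $\Pi^1_1$-hard realizability problem
(Thm.~\ref{thm:wild}).
(4)~We make the criterion explicit for linear constraints and linear orders.
For linear arithmetic we also show that the frontier does not move when the
data variables and their owners are fixed (Section~\ref{sec:arith}).

\section{Preliminaries}
\label{sec:prelims}

\subsubsection{Theories.}
As is usual for arithmetic, we identify a theory $\calT$ with its intended
structure. It has a non-empty domain $D$ and a computable signature that
includes equality. The theory, or a fragment of it, is decidable if the truth
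of its sentences is. A $\Sigma_m$ formula is a prenex formula with $m$
alternating and possibly empty blocks of quantifiers, the first one
existential. Thus $\Sigma_2$ is the $\exists^*\forall^*$ fragment. We write
$\BC_m$ for the Boolean combinations of $\Sigma_m$ formulae. Prenexing
effectively turns a $\BC_m$ formula into a $\Sigma_{m+1}$ formula.

\subsubsection{Specifications.}
A \emph{specification} consists of a number $d\ge0$ and an LTL formula
$\varphi$. The formula is built from Boolean variables and from \emph{atoms},
which are atomic formulae of $\calT$ over lagged data variables $\Prev^iv$
with $0\le i\le d$. The data variables $V$ are split into a set $X$ owned by
Environment and a set $Y$ owned by System. The Boolean variables are split
likewise.

At each instant $0,1,2,\dots$, Environment assigns its variables and then
System assigns its own. Both see the whole history. At instant $t$, the term
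$\Prev^iv$ denotes the value of $v$ at instant $t-i$. System wins a play if
$\varphi$ holds at instant $d$, the first instant at which all terms have a
value. The specification is \emph{realizable} if System has a winning
strategy. The logic of~\cite{RS23} is the case $d=0$.

A \emph{safety} specification uses only $\Next$ and unnegated $\Always$ as
temporal operators. A safety specification can run any deterministic finite
automaton that reads the truth values of atoms and Boolean variables. The
state is stored in fresh Boolean variables of System, which System is
required to update correctly.

\begin{definition}[Pattern]
A \emph{pattern} $G=(N,E)$ has a finite non-empty set $N$ of nodes and a
finite set $E\subseteq N\times N\times\ZZ$ of edges. Its \emph{unrolling} $U$
is the undirected graph on the \emph{cells} $N\times\ZZ$ that joins $(g,t)$ to
$(g',t+n)$ for all $(g,g',n)\in E$ and $t\in\ZZ$.

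A specification \emph{follows} $G$ if it comes with a map $\gamma:V\to N$ such
that, whenever $\Prev^iu$ and $\Prev^jv$ occur in one atom, the cells
$(\gamma(u),-i)$ and $(\gamma(v),-j)$ are equal or adjacent.
\end{definition}

The cell $(g,t)$ \emph{holds} the values at instant $t$ of the variables in
$\gamma^{-1}(g)$. A node may carry any number of variables of either player.
We write $\Real(G,\calT)$ for the realizability problem of the specifications
over $\calT$ that follow $G$.

\begin{definition}[Cone and height]
Let $U_{\ge t}$ be the restriction of $U$ to the instants $\ge t$. A
\emph{cone} is a connected component of some $U_{\ge t}$. The \emph{height} of
$G$ is the supremum of the lengths $L$ of chains
$C_1\supsetneq\dots\supsetneq C_L$ of cones.
\end{definition}

The \emph{start} of a cone is its earliest instant, and its \emph{first cells}
are its cells at that instant. A cone with start $t$ is a component of
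$U_{\ge t}$. Hence starts increase strictly along a chain.

\begin{example}
The pattern with one node and no edge has height $1$, and every specification
with $d=0$ follows it. Ex.~\ref{ex:one} follows the pattern with edges
$(x,y,1)$, $(y,u,1)$ and $(x,u,2)$. The components of its unrolling are
triangles, and its height is $3$. Replacing $u$ by $x$ requires an edge
$(x,x,2)$, and the height becomes infinite.\qed
\end{example}

\begin{lemma}
\label{lem:height}
If no component of $U$ contains two cells with the same node, then every cone
has at most $|N|$ cells and $G$ has height at most $|N|$. Otherwise $G$ has
infinite height, and for some $g\in N$ and $P>0$ there is a path from $(g,0)$
to $(g,P)$ in $U_{\ge0}$.
\end{lemma}

\begin{proof}
The first claim is immediate. For the second, take a path from $(g',t)$ to
$(g',t+P)$ with $P>0$, and let $c$ be one of its earliest cells. Follow the
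path from $c$ to its end, and then follow its translate by $P$ up to the
translate of $c$. This walk visits no instant before that of $c$. Moving $c$
to instant $0$ gives the required path. The components of $(g,iP)$ in
$U_{\ge iP}$, for $i=0,1,\dots$, form an infinite chain.\qed
\end{proof}

\begin{definition}[Tame theory]
Let $\Delta$ be a finite set of atomic formulae in the variables
$z_1,\dots,z_k$. A \emph{$\Delta$-formula} is built from $\Delta$ with Boolean
connectives and quantifiers over $z_1,\dots,z_k$. The theory $\calT$ is
\emph{tame} if, for all $k$ and $\Delta$, the $\Delta$-formulae define only
finitely many subsets of $D^k$. Otherwise it is \emph{wild}.
\end{definition}

By the Ryll-Nardzewski theorem, every $\omega$-categorical theory, such as
that of $(\QQ,<)$, is tame. Section~\ref{sec:arith} shows that the converse
fails and that $(\ZZ,<)$ is wild.

\section{Boolean Abstraction with Lookback}
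\label{sec:abs}

Without lookback, the options of the players are the same at every instant.
With lookback, they depend on recent values. We therefore look for a finite
classification of the recent values that determines these options.

\subsection{Notation}

Fix a specification $(d,\varphi)$ and a number $K\ge d$. A \emph{window} $w$
assigns a value to each $\Prev^iv$ with $v\in V$ and $0\le i\le K$. For moves
$a\in D^X$ and $b\in D^Y$, the window $w\cdot(a,b)$ has the values $a,b$ at
lag $0$. At lag $i+1$ it has the values that $w$ has at lag $i$.

\begin{definition}[Reaction and stable partition]
Let $Q$ be a finite partition of the windows, and let $[w]$ be the class of
$w$. The \emph{reaction} to $a$ at $w$, and the set of \emph{valid reactions}
at $w$, are
\[
 r(w,a)=\{[w\cdot(a,b)] : b\in D^Y\},\qquad
 \VR(w)=\{r(w,a): a\in D^X\}.
\]
The partition is \emph{stable} if windows in the same class satisfy the same
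atoms of $\varphi$ and have the same valid reactions. We then write $\VR(q)$
for $q\in Q$.
\end{definition}

For $K=0$, the window $w\cdot(a,b)$ does not depend on $w$. The partition by
the truth values of the atoms is then stable, and $\VR$ is the set of valid
reactions of~\cite{RS23}.

\subsection{From Stable Partitions to Equi-Realizability}

Let $Q$ be stable and pick any $q_0\in Q$. Give System a fresh Boolean
variable $s_q$ for each $q\in Q$, and let $\mathit{one}$ say that exactly one
of them is true. Give Environment enough fresh Boolean variables that, for
each $q$, there is a surjection $e\mapsto r_{q,e}$ from their valuations onto
$\VR(q)$. We read a valuation $e$ also as the formula that describes it. Put
$S_{q,e}=\bigvee_{q'\in r_{q,e}}s_{q'}$ and
\begin{align*}
 \phiEx&=\Always\,\mathit{one}\ \wedge\ \bigwedge_e(e\to S_{q_0,e})\ \wedge\
   \Always\bigwedge_{q,e}\big((s_q\wedge\Next e)\to\Next S_{q,e}\big),\\
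 \phiB&=\phiEx\ \wedge\ \Next^d\,\varphi\Big[\ell\leftarrow\bigvee_{q\models\ell}s_q\Big].
\end{align*}
The substitution is applied to every atom $\ell$. The formula $\phiB$ is
propositional and is evaluated at instant $0$. It is a safety formula if
$\varphi$ is.

\begin{theorem}
\label{thm:equi}
If $Q$ is stable, then $\varphi$ is realizable if and only if $\phiB$ is.
\end{theorem}

\begin{proof}
Fix a window $w_{-1}\in q_0$. For a play with data moves $(a_t,b_t)$, put
$w_t=w_{t-1}\cdot(a_t,b_t)$. For $t\ge d$, an atom holds at instant $t$ if and
only if it holds in $w_t$. In both directions System maintains one play of
each game. The two plays agree on the original Boolean variables, satisfy
$\phiEx$, and have $s_{[w_t]}$ true at instant $t$. One of them therefore
satisfies $\varphi$ if and only if the other satisfies $\phiB$.

Suppose that System wins $\phiB$. On the move $a_t$, it finds $e$ with
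$r_{[w_{t-1}],e}=r(w_{t-1},a_t)$ and passes $e$ to the Boolean strategy. A
winning strategy never violates $\phiEx$, so it returns a class in
$r(w_{t-1},a_t)$. System plays some $b_t$ that puts $w_t$ in this class.

Suppose that System wins $\varphi$. On the move $e$, stability provides $a_t$
with $r(w_{t-1},a_t)=r_{[w_{t-1}],e}$. The data strategy answers with some
$b_t$, and System makes $s_{[w_t]}$ true. This respects $\phiEx$.\qed
\end{proof}

Suppose that each class $q$ is defined by a formula $\theta_q$. For
$r\subseteq Q$, the condition $r\in\VR(w)$ is expressed by
\begin{equation}
\label{eq:react}
 \exists\bar x\Big(\bigwedge_{q\in r}\exists\bar y\,\theta_q(w\cdot(\bar x,\bar y))
 \ \wedge\ \bigwedge_{q\notin r}\neg\exists\bar y\,\theta_q(w\cdot(\bar x,\bar y))\Big).
\end{equation}

\begin{lemma}
\label{lem:queries}
Given $\BC_m$ formulae whose non-empty extensions form a stable partition,
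$\phiB$ can be computed with $\Sigma_{m+2}$ queries to $\calT$.
\end{lemma}

\begin{proof}
Whether a formula defines a non-empty class, and whether an atom holds in that
class, are $\Sigma_{m+1}$ queries. To test $r\in\VR(q)$, conjoin
$\theta_q(w)$ with~\eqref{eq:react} and quantify $w$ existentially. Under the
leading existential quantifiers this is a $\BC_{m+1}$ formula, so the sentence
is $\Sigma_{m+2}$.\qed
\end{proof}

\subsection{Stable Partitions for Tame Theories}

\begin{lemma}
\label{lem:tame}
If $\calT$ is decidable and tame, then formulae defining a stable partition
can be computed for every specification.
\end{lemma}

\begin{proof}
Take $K=d$. Let $Q_0$ classify windows by the atoms they satisfy. Obtain
$Q_{n+1}$ by splitting each class of $Q_n$ according to $\VR$, computed with
respect to $Q_n$. By~\eqref{eq:react} we can write formulae for all classes.
Since $\calT$ is decidable, we can discard the empty ones and test whether
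$Q_{n+1}=Q_n$. If so, $Q_n$ is stable.

It remains to prove termination. Let $z_1,\dots,z_k$ be the window variables,
and let $\Delta$ contain the images of the atoms of $\varphi$ under all
permutations of these variables. The window $w\cdot(a,b)$ arises from $w$ by
overwriting the variables of lag $K$ with $a,b$ and then rotating the lags.
So in~\eqref{eq:react} we may take $\bar x,\bar y$ to be the variables of lag
$K$. Then $\theta_q(w\cdot(\bar x,\bar y))$ is $\theta_q$ with its free and
bound variables permuted. By induction, every class of every $Q_n$ is defined
by a $\Delta$-formula. There are finitely many such sets, so the refinement
stops.\qed
\end{proof}

\subsection{Stable Partitions for Finite Height}

\begin{lemma}
\label{lem:finite}
Let $G$ have finite height $L$. For every specification that follows $G$, one
can compute $\BC_{2L-2}$ formulae whose non-empty extensions form a stable
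partition. No query to $\calT$ is needed.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:height}, all cones are finite. Atoms without variables are
constant and can be ignored. An \emph{instance} is an atom read at a
particular instant, viewed as a formula about the values in some cells. These
cells are pairwise equal or adjacent. Hence the latest of them are first cells
of a single cone, to which we say the instance \emph{belongs}.

\smallskip\noindent\emph{Types of cones.}
The \emph{children} of a cone $C$ are the components that remain when its
first cells are removed. They are again cones. The \emph{border} of $C$
consists of the cells outside $C$ that are adjacent to $C$, all of which
precede its start. The instances that belong to $C$, and the borders of its
children, involve only the border and the first cells of $C$.

Let $u$ give the values on the border of $C$. Let $a$ and $b$ give the values
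of Environment and System in its first cells. By induction on the size of $C$,
define the \emph{outcome} $o_C(u,a,b)$ as the tuple of the truth values of the
instances that belong to $C$ and the types of the children of $C$. The
\emph{type} of $C$ is
\[
 \tau_C(u)=\big\{\,\{o_C(u,a,b): b\}\ :\ a\,\big\}.
\]
Outcomes and types range over finite computable sets, and their definition is
invariant under translation in time.

Let $h$ be the greatest length of a chain whose largest cone is $C$. We claim
that ``$\tau_C(u)=\tau$'' is expressed by a $\BC_{2h}$ formula. By induction,
``$o_C=o$'' is $\BC_{2h-2}$. Hence ``$\exists b\,(o_C=o)$'' is
$\Sigma_{2h-1}$, and ``$\{o_C:b\}=R$'' is $\BC_{2h-1}$. Quantifying $a$
existentially gives a $\Sigma_{2h}$ formula, and ``$\tau_C(u)=\tau$'' is a
Boolean combination of these.

\smallskip\noindent\emph{The partition.}
Choose $K\ge d$ with $K\ge|n|$ for all edges $(g,g',n)$. Regard a window as
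the contents of the cells at the instants $-K,\dots,0$. Let its class record
\begin{enumerate}
\item[(i)] the truth values of all instances whose cells lie in the window, and
\item[(ii)] the types of all components of $U_{\ge1}$ with a non-empty border.
\end{enumerate}
There are finitely many components in~(ii), and their borders lie in the
window. Each is properly contained in a cone through one of its border cells,
so it has $h\le L-1$. The classes are therefore defined by $\BC_{2L-2}$
formulae.

\smallskip\noindent\emph{Stability.}
By~(i), the class determines the atoms of $\varphi$. Now let a move $(a,b)$
fill the cells at instant $1$. The class of $w\cdot(a,b)$ records the
instances within the instants $1-K,\dots,1$, and the types of the components
of $U_{\ge2}$ with a non-empty border. Each of these instances lies in the old
window or belongs to a cone with start $1$. Each of these components is either
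a child of a cone with start $1$, or a component of $U_{\ge1}$ whose type is
already recorded in $[w]$.

Hence $[w\cdot(a,b)]=F_{[w]}(o_{C_1},\dots,o_{C_j})$, where $C_1,\dots,C_j$
are the cones with start $1$ and the function $F_{[w]}$ depends only on $[w]$.
These cones partition the cells at instant $1$, and $o_{C_i}$ depends on
$(a,b)$ only through its part in $C_i$. The parts can be chosen independently,
so
\[
 \VR(w)=\big\{F_{[w]}(R_1\times\dots\times R_j)\ :\
   R_1\in\tau_{C_1},\dots,R_j\in\tau_{C_j}\big\}.
\]
Each $\tau_{C_i}$ is recorded in $[w]$ if $C_i$ has a non-empty border, and is
independent of $w$ otherwise. So $\VR(w)$ depends only on $[w]$.\qed
\end{proof}

Propositional realizability is decidable~\cite{PR89}. Thm.~\ref{thm:equi} and
Lemmas~\ref{lem:queries}--\ref{lem:finite} therefore give the positive half of
the classification.

\begin{theorem}
\label{thm:upper}
The abstraction $\phiB$ is computable, and realizability is decidable,
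\begin{enumerate}
\item[(a)] for the specifications that follow a pattern of finite height $L$,
  if the $\Sigma_{2L}$ fragment of $\calT$ is decidable;
\item[(b)] for all specifications, if $\calT$ is decidable and tame.
\end{enumerate}
\end{theorem}

\section{The Limits of Decidability}
\label{sec:lower}

We now show that no hypothesis of Thm.~\ref{thm:upper} can be weakened. In
this section and the next, $d$ is the largest $|n|$ over the edges $(g,g',n)$
of $G$, or $0$ if there are no edges.

\subsection{Transporting Data}

Let $\pi$ be a path in $U$ from a cell $c$ to a cell $c'$ that visits no
instant before that of $c$. Let $v$ be a variable held by $c$. To
\emph{transport} $v$ along $\pi$, give each further cell of $\pi$ a fresh
variable of System, and require that consecutive variables along $\pi$,
starting with $v$, have equal values in their cells. These equalities follow
$G$. The path may go back and forth in time, but System knows the value of $v$
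whenever it fills a cell of $\pi$. So System can always satisfy the
equalities, and when they hold, $c'$ contains a copy of $v$.

\begin{lemma}
\label{lem:sentences}
Suppose that $\Real(G,\calT)$ is decidable for safety specifications. If $G$
has finite height $L$, then the $\Sigma_{2L}$ fragment of $\calT$ is
decidable. If $G$ has infinite height, then $\calT$ is decidable.
\end{lemma}

\begin{proof}
Take a chain $C_1\supsetneq\dots\supsetneq C_L$ of cones that start no earlier
than instant $d$, and a first cell $c_i$ of each $C_i$. The negation of a
$\Sigma_{2L}$ sentence has the form
\[
 \chi=\forall\bar x_1\exists\bar y_1\dots\forall\bar x_L\exists\bar y_L\ \psi
\]
with $\psi$ quantifier-free. Place Environment variables $\bar x_i$ and System
variables $\bar y_i$ in $c_i$. Transport them to $c_L$ along a path inside
$C_i$, and require that the copies in $c_L$ satisfy $\psi$. The only temporal
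operator needed is $\Next$.

The instants of $c_1,\dots,c_L$ increase strictly, so the values are chosen in
the order of the quantifiers. Hence the specification is realizable if and
only if $\chi$ is true. For infinite height, Lemma~\ref{lem:height} provides
the cells and paths effectively for every $L$.\qed
\end{proof}

A \emph{register game} has finitely many control states and finitely many
registers with values in $D$. System chooses the initial register contents.
There are two sink states, $\win$ and $\lose$. Every other state does one of
three things:
\begin{itemize}
\item a designated player writes any value into a designated register;
\item a designated player selects the next state from a finite list;
\item the game branches on an atomic formula about the registers.
\end{itemize}
In a \emph{safety} register game System must avoid $\lose$. In general it may
also have to visit a given set of states infinitely often, or only finitely
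often.

\begin{lemma}
\label{lem:register}
Let $G$ have infinite height. From a register game one can compute a
specification that follows $G$ and is realizable if and only if System wins
the game. Safety games yield safety specifications.
\end{lemma}

\begin{proof}
Take $g$, $P$ and the path given by Lemma~\ref{lem:height}. The node $g$
carries an Environment variable $x$ and a System variable $y_i$ for each
register. The values $y_i$ in the cell $(g,d+jP)$ represent the registers
after $j$ steps.

Transport each $y_i$ from $(g,d+jP)$ to $(g,d+(j+1)P)$ along the translated
path, and call the copy $y_i'$. The same transport variables serve for all
$j$, since different values of $j$ use each of them at different instants. At
each step, require $y_i=y_i'$ for every register that is not being written.
Require $y_i=x$ if Environment is writing register $i$. Finite choices are
made with Boolean variables, and tests are atoms over the $y_i$. A finite
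automaton keeps the control state and the time modulo $P$.

These requirements form a safety specification that System can always
satisfy. A play that satisfies them encodes a play of the register game, in
which each player has made exactly its own choices. Values that play no role
in the encoding can be ignored by one player and set arbitrarily by the other,
so strategies transfer in both directions. Finally, conjoin the objective of
the game, written in LTL over the control states.\qed
\end{proof}

\subsection{Counting in a Wild Theory}

A wild theory need not define an order or a successor function. We represent a
number by a pair of tuples, namely as the quantifier depth needed to tell them
apart.

Fix $k$ and $\Delta$ that witness wildness, and consider pairs $p=(a,b)$ with
$a,b\in D^k$. A \emph{probe} on $p$ selects one of the two tuples and an index
$i$, and overwrites that entry with any element of $D$. An \emph{answer} then
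overwrites the $i$-th entry of the other tuple. Write $a\equiv_0b$ if $a$ and
$b$ satisfy the same formulae of $\Delta$. Write $a\equiv_{n+1}b$ if
$a\equiv_0b$ and every probe has an answer that leaves a pair in $\equiv_n$.
By induction, $\equiv_{n+1}$ refines $\equiv_n$.

\begin{definition}[Rank]
The \emph{rank} $\rk(p)$ of $p=(a,b)$ is the least $n$ with
$a\not\equiv_nb$, or $\infty$ if there is none.
\end{definition}

Rank $0$ can be recognised by testing finitely many atoms. Moreover, if
$\rk(p)\ge1$ and $n\ge0$, the definition gives
\begin{equation}
\label{eq:rank}
 \rk(p)\ge n+1\iff
 \text{every probe on $p$ has an answer that leaves rank $\ge n$.}
\end{equation}

\begin{lemma}
\label{lem:ranks}
Every natural number is the rank of some pair.
\end{lemma}

\begin{proof}
We have $a\equiv_{n+1}b$ exactly when $a\equiv_0b$ and, for every $i$, the
same $\equiv_n$-classes can be reached from $a$ and from $b$ by overwriting
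the $i$-th entry. By induction, every $\equiv_n$ is thus an equivalence
relation of finite index.

Suppose that $\equiv_n$ and $\equiv_{n+1}$ coincide. The unions of
$\equiv_n$-classes then include the sets defined by $\Delta$, and are closed
under Boolean operations and under each $\exists z_i$. So the
$\Delta$-formulae define only finitely many sets, a contradiction. Hence every
$n+1$ is a rank. If $0$ were not a rank, then $\equiv_0$ and $\equiv_1$ would
both be the total relation, which we have just excluded.\qed
\end{proof}

Ranks can be compared by the following two register games. Each uses $4k$
registers, which hold pairs $p$ and $q$. Probes and answers modify these pairs
in place.

\smallskip\noindent\emph{The game $\Leq(p,q)$} repeats the following steps.
\begin{enumerate}
\item If $\rk(p)=0$, go to $\win$. Otherwise, if $\rk(q)=0$, go to $\lose$.
\item System probes $p$, and Environment answers.
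\item Environment probes $q$, and System answers.
\end{enumerate}

\noindent\emph{The game $\Succ(p,q)$} goes to $\lose$ if $\rk(q)=0$. Otherwise
Environment selects one of two options.
\begin{enumerate}
\item[(A)] Environment probes $q$, System answers, and the play continues with
  $\Leq(p,q)$.
\item[(B)] System probes $q$, Environment answers, and the play continues with
  $\Leq(q,p)$.
\end{enumerate}

We say that a game \emph{verifies} a statement if System can force the play to
reach $\win$ when the statement is true, and Environment can force it to reach
$\lose$ when the statement is false.

\begin{lemma}
\label{lem:verify}
Suppose that $p$ or $q$ has finite rank. Then $\Leq(p,q)$ verifies
$\rk(p)\le\rk(q)$, and $\Succ(p,q)$ verifies $\rk(q)=\rk(p)+1$.
\end{lemma}

\begin{proof}
For $\Leq$ we use induction on the smaller rank $n$. If $n=0$, step~1 gives
the right verdict, so let $n\ge1$.

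Suppose that $n=\rk(p)\le\rk(q)$. By~\eqref{eq:rank}, System has a probe that
leaves $p$ with rank at most $n-1$, whatever the answer. It can also answer
every probe on $q$ so as to keep rank at least $n-1$. The statement stays
true, and the smaller rank has decreased.

Suppose that $n=\rk(q)<\rk(p)$. By~\eqref{eq:rank}, Environment can answer on
$p$ so as to keep rank at least $n$. It also has a probe that leaves $q$ with
rank at most $n-1$, whatever the answer. The statement stays false, and the
smaller rank has decreased.

For $\Succ$, the case $\rk(q)=0$ is clear, so let $\rk(q)\ge1$. Suppose first
that $\rk(p)=n$ is finite. By~\eqref{eq:rank} and the claim for $\Leq$,
option~(A) verifies $\rk(q)\ge n+1$ and option~(B) verifies $\rk(q)\le n+1$.
Together they verify equality. Suppose finally that $\rk(p)=\infty$. Then
$\rk(q)$ is finite and the statement is false. Environment selects~(A) and
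uses a probe that lowers the rank of $q$ whatever the answer. It then wins
$\Leq(p,q)$.\qed
\end{proof}

We use two facts about two-counter machines started with zero counters.
Halting of deterministic machines is undecidable~\cite{Min67}. It is
$\Sigma^1_1$-hard to decide whether a nondeterministic machine has a
\emph{recurring} computation, that is, one that executes its first instruction
infinitely often~\cite{AH94}.

\begin{theorem}
\label{thm:wild}
Let $\calT$ be wild and let $G$ have infinite height. Then $\Real(G,\calT)$ is
undecidable for safety specifications. For arbitrary specifications it is both
$\Sigma^1_1$-hard and $\Pi^1_1$-hard.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:register}, it suffices to simulate machines by register
games. The game stores three pairs. Two of them represent the counters by
their ranks, the third is spare, and the control state records which is which.
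Initially the game goes to $\lose$ unless both counters have rank $0$. Zero
tests are performed directly.

To update a counter represented by $p$, System writes a pair $p'$ into the
spare registers. Environment then accepts or objects. If it accepts, $p'$
becomes the representative of the counter. If it objects, the play continues
with $\Succ(p,p')$ for an increment, and with $\Succ(p',p)$ for a decrement.

As long as all proposals have been correct, the counters have the correct
finite ranks. By Lemma~\ref{lem:ranks}, System can always make a correct
proposal. By Lemma~\ref{lem:verify}, it then reaches $\win$ after any
objection. By the same lemma, Environment reaches $\lose$ by objecting to the
first incorrect proposal. So each player can ensure that the play either
follows a computation of the machine or ends in its favour. We use this in
three ways.
\begin{itemize}
\item Take a deterministic machine and send halting to $\lose$. System wins
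  this safety game if and only if the machine does not halt.
\item Let System resolve nondeterminism and send halting to $\lose$. Require
  infinitely many visits to the first instruction or to $\win$. System wins if
  and only if there is a recurring computation.
\item Let Environment resolve nondeterminism and send halting to $\win$.
  Require finitely many visits to the first instruction. System wins if and
  only if there is no recurring computation.\qed
\end{itemize}
\end{proof}

\subsection{The Classification}

Thm.~\ref{thm:upper}, Lemma~\ref{lem:sentences} and Thm.~\ref{thm:wild}
together prove our main result.

\begin{theorem}
\label{thm:main}
Let $G$ be any pattern and $\calT$ any theory.
\begin{enumerate}
\item[(a)] If $G$ has finite height $L$, then $\Real(G,\calT)$ is decidable if
  and only if the $\Sigma_{2L}$ fragment of $\calT$ is decidable.
\item[(b)] If $G$ has infinite height, then $\Real(G,\calT)$ is decidable if
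  and only if $\calT$ is decidable and tame. The same criterion applies when
  no pattern is imposed.
\end{enumerate}
Both equivalences also hold for safety specifications alone. In every
decidable case, the Boolean abstraction of Section~\ref{sec:abs} is a decision
procedure.
\end{theorem}

\section{Arithmetic and Ordered Theories}
\label{sec:arith}

We now evaluate the criterion for concrete theories. By \emph{unrestricted
lookback} we mean that no pattern is imposed. By Thm.~\ref{thm:main}, any
pattern of infinite height gives the same answers.

\subsection{Which Constraints Are Safe}

\begin{lemma}
\label{lem:distance}
Suppose that a formula $\psi(u,v,\bar z)$ defines, as the parameters $\bar z$
vary, directed graphs in which arbitrarily large finite distances occur. Then
$\calT$ is wild.
\end{lemma}

\begin{proof}
Let $\delta_0$ be $u=v$, and let $\delta_{n+1}$ be
$\delta_n\vee\exists u'\,(\psi(u,u',\bar z)\wedge\exists u\,(u=u'\wedge\delta_n))$.
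Then $\delta_n$ says that the distance from $u$ to $v$ is at most $n$. These
formulae use finitely many atoms and variables in total, and define infinitely
many sets.\qed
\end{proof}

Let $D$ be $\ZZ$, $\QQ$ or $\RR$. Let $\Lambda$ be a decidable set of
satisfiable constraints $a_1z_1+\dots+a_nz_n\bowtie b$ with integer $b$ and
non-zero integer coefficients $a_i$. Here $\bowtie$ is $<$, $\le$ or $=$, or
over $\ZZ$ also a congruence. Let $\calT_\Lambda$ have domain $D$, equality,
and one relation for each constraint in $\Lambda$. It is decidable, being a
reduct of linear arithmetic.

\begin{corollary}
\label{cor:linear}
Realizability modulo $\calT_\Lambda$ with unrestricted lookback is decidable
if and only if there is one number $c\in D$ such that every constraint in
$\Lambda$ with at least two variables is equivalent to
\begin{itemize}
\item $z_1\bowtie z_2$ or $z_1+z_2\bowtie c$ with
  ${\bowtie}\in\{<,\le,=,\ge,>\}$, when $D$ is $\QQ$ or $\RR$;
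\item $z_1=z_2$, or $z_1+z_2=c$, or a congruence, when $D$ is $\ZZ$.
\end{itemize}
\end{corollary}

\begin{proof}
We show that the condition is equivalent to tameness.

Assume the condition, fix $k$ and $\Delta$, and put $\iota(z)=c-z$. It
suffices to find a group of permutations of $D$ that preserves the relations
in $\Delta$ and has finitely many orbits on $D^k$.

Over $\QQ$ or $\RR$, take the increasing bijections that commute with $\iota$
and fix the finitely many thresholds of the one-variable constraints in
$\Delta$. The orbit of a tuple is determined by the relative order of its
entries, the thresholds, and the images of all these under $\iota$.

Over $\ZZ$, colour each integer by its residues for the moduli in $\Delta$ and
by the one-variable constraints in $\Delta$ that it satisfies. Take the
colour-preserving permutations that commute with $\iota$. The orbit of a tuple
is determined by the colours of, and the equalities among, its entries and
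their images under $\iota$.

Conversely, assume tameness. Let $\kappa(z_1,\bar z)$ be an inequality in
$\Lambda$ with $n\ge2$, and define $u\prec v$ by
$\exists\bar z\,(\kappa(u,\bar z)\wedge\neg\kappa(v,\bar z))$. Over $\ZZ$, the
relation $\prec$ orders a partition of $\ZZ$ into finite intervals. The graph
``$v$ lies in the interval following that of $u$'' contradicts
Lemma~\ref{lem:distance}. Over $\QQ$ or $\RR$, the relation $\prec$ is $<$ or
$>$. So the equation corresponding to $\kappa$ is definable, as the boundary
of $\kappa$. It therefore suffices to treat definable satisfiable equations
with $n\ge2$.

Fix $z_3,\dots,z_n$ so that such an equation has a solution. We obtain a
definable partial map $f:z_1\mapsto z_2$, with $f(z)=(\alpha z+\beta)/\mu$ for
coprime integers $\alpha\ne0$ and $\mu>0$. Over $\ZZ$, the number $\beta$ is
an integer. Suppose that $\alpha/\mu\ne\pm1$, and put
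$h(z)=(\mu-\alpha)z-\beta$. Then
\[
 f(z)=z-h(z)/\mu\qquad\text{and}\qquad h(f(z))=(\alpha/\mu)\,h(z).
\]
Over $\QQ$ or $\RR$, every $z$ with $h(z)\ne0$ has an infinite orbit. Over
$\ZZ$, the number $\mu-\alpha$ is non-zero and coprime to $\mu$. So for every
$j$ there is $z$ such that $h(z)$ is a non-zero multiple of $\mu^j$, and then
$z,f(z),\dots,f^j(z)$ are distinct integers. Both cases contradict
Lemma~\ref{lem:distance}, and so does a non-trivial translation.

Hence $f$ is the identity or a reflection $z\mapsto c-z$. Only one $c$ can
occur, because two different reflections compose to a non-trivial translation.
If $n\ge3$, adding $a_2$ to $z_3$ gives a different map of the same slope,
which is now impossible. So $n=2$, and the constraints have the stated
form.\qed
\end{proof}

Thus, over the rationals, comparisons between variables and with constants
can be extended by a single reflection and by no other linear constraint.

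\begin{corollary}
\label{cor:orders}
Realizability modulo a linear order $(D,<)$ with unrestricted lookback is
decidable if and only if the order is finite or has an $\omega$-categorical
theory.
\end{corollary}

\begin{proof}
Over linear orders, every formula with at most three free variables is
equivalent to one with three variables in total~\cite{IK89}. So a tame order
has finitely many $2$-types. An infinite linear order with finitely many
$2$-types is $\omega$-categorical~\cite{Ros82}. Conversely, a finite or
$\omega$-categorical order is tame and has finitely many $1$-types. The latter
makes its theory finitely axiomatizable~\cite{Rub74}, and hence
decidable.\qed
\end{proof}

In general, decidability reaches beyond $\omega$-categoricity.

\begin{example}
\label{ex:strings}
Consider binary strings with equality and the predicate ``same length''. This
structure is automatic, so its theory is decidable. It is not
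$\omega$-categorical, because the size of each length class is expressible.

To see that it is tame, fix $k$ and call a length class large if it has at
least $k$ elements. Call two $k$-tuples alike if they satisfy the same atoms,
and corresponding entries either have the same length or both lie in large
classes. This equivalence has finite index. Every probe on alike tuples has an
answer that keeps them alike, since $k-1$ entries cannot exhaust a large class
and there are infinitely many large classes. So every $k$-variable formula
defines a union of equivalence classes.\qed
\end{example}

\subsection{Fixed Variables and Owners}

The reductions of Section~\ref{sec:lower} put many variables, of both players,
on the nodes of a pattern. For arithmetic this is unnecessary.

\begin{theorem}
\label{thm:fixed}
Let $\calT$ be $(D,+,0,1)$ with $D\in\{\ZZ,\QQ,\RR\}$, or an expansion of it.
Let $G$ have infinite height, and assign an owner to each node. Realizability
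is undecidable for the safety specifications that follow $G$ and have one data
variable per node, controlled by the owner of that node.
\end{theorem}

\begin{proof}
Take a shortest path $e_0,\dots,e_m$ in $U$ between two distinct cells with
the same node. The nodes of $e_0,\dots,e_{m-1}$ are distinct. After reversing
the path if necessary, $e_m$ is $e_0$ translated by some $P>0$. Extend the
path periodically to distinct cells $e_0,e_1,\dots$, and translate it so that
all of them come after instant $d$.

\smallskip\noindent\emph{The dialogue.}
Given a deterministic two-counter machine, encode counter values $n_1,n_2$ by
$z=2^{n_1}3^{n_2}$. Round $j$ of a purely Boolean dialogue takes place at
instant $d+jP$, before the cells $e_{jm},e_{jm+1},\dots$ are played. It issues
a \emph{command}, which is an equation between an old value $z$ and a new
value $z'$. Let $p\in\{2,3\}$ be the prime of the counter concerned.
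\begin{itemize}
\item An increment issues $z'=pz$. After halting, every command is $z'=z$.
\item For a test-and-decrement, System first announces a residue $\rho$ of $z$
  modulo $p$, with command $z'=z$. In the next round Environment accepts or
  objects.
\item If it accepts and $\rho=0$, the command is $pz'=z$ and the machine takes
  the non-zero branch. If it accepts and $\rho\ne0$, the command is $z'=z$ and
  the machine takes the zero branch.
\item If it objects, this command and all later ones are $z'+p=z$.
\end{itemize}

\noindent\emph{The winning condition.}
The cell $e_0$ is \emph{correct} if it holds $1$. The cell $e_{jm+1}$ is
correct if it is related to $e_{jm}$ by command $j$. Any other cell is correct
if it equals its predecessor. A cell $e_n$ is \emph{fatal} if $n\ge jm$ for a
round $j$ in which the machine has halted. It is also fatal if $n\ge jm$ for a
round $j$ in which Environment objected to $\rho$, and it holds a value in
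$\{0,\dots,p-1\}\setminus\{\rho\}$.

The first cell along the path that is incorrect or fatal decides the play. If
it is incorrect, its owner loses. Otherwise System loses. If there is no such
cell, System wins. Since $e_n$ lies within a bounded distance of instant
$nP/m$, a finite automaton can carry out this inspection. All its atoms
concern one cell or two adjacent cells, so we obtain a safety specification of
the required form.

\smallskip\noindent\emph{Correctness.}
Unless a false announcement is accepted, there are unique \emph{intended}
values that make all cells correct. Each is known before its cell is played. A
player who plays the intended values never owns the first incorrect cell.

If the machine does not halt, System announces true residues and plays the
intended values. After an objection the intended values $z,z-p,\dots$ meet
$\{0,\dots,p-1\}$ only in $\rho$. So System wins. If the machine halts,
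Environment plays the intended values and objects exactly to the first false
announcement, if there is one. The intended values then lead to a fatal cell,
through halting or through the true residue. So System loses.\qed
\end{proof}

Consequently, for linear integer arithmetic and for linear or non-linear real
arithmetic, realizability is decidable exactly for the patterns of finite
height, however the variables are divided between the players.

\section{Related Work and Conclusions}

\subsubsection{Related work.}
The reactions and queries of Section~\ref{sec:abs} are those of Rodríguez and
Sánchez~\cite{RS23}, extended with a window. Refining a partition until it is
stable is the standard symbolic construction of a game
bisimulation~\cite{AHM01}. Finite quotients for highly symmetric data are
familiar from sets with atoms, where Klin and \L{}e\l{}yk~\cite{KL19} solve
orbit-finite parity games.

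The closest results on realizability are due to Bhaskar and
Praveen~\cite{BP22}. They prove decidability for constraint LTL over domains
with a completion property, such as $(\QQ,<)$, and undecidability over
$(\ZZ,<)$ and $(\mathbb{N},<)$. Cor.~\ref{cor:orders} settles all linear
orders. Letting one player update the counters while the other catches
mistakes is a standard device, which they also use. Exibard, Filiot and
Khalimov~\cite{EFK20} study the corresponding games for register automata over
ordered domains.

Over finite traces, Winkler~\cite{Win25} gives a synthesis procedure with
lookback and several decidable fragments. One of them, bounded lookback (see
also~\cite{GGGW23}), limits the interaction of variables across time in the
same spirit as finite height. It is a condition on individual formulae, and we
do not claim to subsume it. In comparison, we treat infinite traces and obtain
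the exact quantifier fragment together with matching lower bounds. Refinement
procedures such as~\cite{RGS25,ADPS25} address undecidable cases and need not
terminate. Bounding the registers of the implementation is another route to
decidability~\cite{DFR26}.

The antecedents of Thm.~\ref{thm:wild} lie in fixed-point logic.
McColm~\cite{McC90} and Kolaitis and Vardi~\cite{KV92} relate bounded
inductions to finite-variable logics over finite structures. The stage
comparison theorem of Moschovakis~\cite{Mos74} turns an unbounded induction
into a long order; see Bhaskar and Kruckman~\cite{BK21}.
Przyby\l{}ek~\cite{Prz20} shows that a theory that remains decidable with
least fixed points must eliminate them, and that decidable locally
$\omega$-categorical theories do so. The idea of using stages as numbers comes
from this line of work, and our game $\Leq$ is stage comparison for the
classical pebble game~\cite{Bar77}. To our knowledge, the exact criterion for
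realizability, its validity for every pattern of infinite height, and the
hierarchy for finite height are new.

\subsubsection{Conclusion.}
We have determined, for every pattern of comparisons across time and every
theory, whether realizability is decidable. For finite height the answer
depends only on a quantifier fragment of the theory. For infinite height it
depends on decidability and tameness, and not on the pattern. Whenever any
decision procedure exists for such a class, Boolean abstraction provides one.

Two questions remain. First, we have not studied complexity, and our
abstractions can be very large. Second, our patterns do not restrict which
player owns the variables of a node. Thm.~\ref{thm:fixed} shows that such
restrictions do not move the frontier for arithmetic. They can move it for
weaker theories, since single-sided games over the wild theory $(\ZZ,<)$ are
decidable~\cite{BP22}. We leave the classification of such games open.

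\begin{thebibliography}{99}

\bibitem{AHM01}
L.~de Alfaro, T.~A. Henzinger, and R.~Majumdar.
Symbolic algorithms for infinite-state games. In \emph{CONCUR}, 2001.

\bibitem{AH94}
R.~Alur and T.~A. Henzinger.
A really temporal logic. \emph{J. ACM}, 41(1), 1994.

\bibitem{ADPS25}
S.~Azzopardi, L.~Di~Stefano, N.~Piterman, and G.~Schneider.
Full LTL synthesis over infinite-state arenas. In \emph{CAV}, 2025.

\bibitem{Bar77}
J.~Barwise.
On Moschovakis closure ordinals. \emph{J. Symbolic Logic}, 42(2), 1977.

\bibitem{BP22}
A.~Bhaskar and M.~Praveen.
Realizability problem for constraint LTL. arXiv:2207.06708, 2022.

\bibitem{BK21}
S.~Bhaskar and A.~Kruckman.
Tameness in least fixed-point logic and McColm's conjecture.
\emph{Logical Methods in Computer Science}, 17(1), 2021.

\bibitem{DFR26}
N.~Dauvier, E.~Filiot, and P.-A. Reynier.
Register-bounded synthesis from constraint LTL. In \emph{CSL}, 2026.

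\bibitem{EFK20}
L.~Exibard, E.~Filiot, and A.~Khalimov.
Church synthesis on register automata over linearly ordered data domains.
arXiv:2004.12141, 2020.

\bibitem{GGGW23}
L.~Geatti, A.~Gianola, N.~Gigante, and S.~Winkler.
Decidable fragments of LTLf modulo theories. arXiv:2307.16840, 2023.

\bibitem{IK89}
N.~Immerman and D.~Kozen.
Definability with bounded number of bound variables.
\emph{Information and Computation}, 83(2), 1989.

\bibitem{KL19}
B.~Klin and M.~\L{}e\l{}yk.
Scalar and vectorial $\mu$-calculus with atoms. arXiv:1803.06752, 2018.

\bibitem{KV92}
P.~G. Kolaitis and M.~Y. Vardi.
Fixpoint logic vs.\ infinitary logic in finite-model theory.
In \emph{LICS}, 1992.

\bibitem{McC90}
G.~L. McColm.
When is arithmetic possible? \emph{Annals of Pure and Applied Logic}, 50, 1990.

\bibitem{Min67}
M.~L. Minsky.
\emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.

\bibitem{Mos74}
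Y.~N. Moschovakis.
\emph{Elementary Induction on Abstract Structures}. North-Holland, 1974.

\bibitem{PR89}
A.~Pnueli and R.~Rosner.
On the synthesis of a reactive module. In \emph{POPL}, 1989.

\bibitem{Prz20}
M.~R. Przyby\l{}ek.
Beyond sets with atoms: definability in first order logic.
arXiv:2003.04803, 2020.

\bibitem{RGS25}
A.~Rodríguez, F.~Gorostiaga, and C.~Sánchez.
Counter example guided reactive synthesis for LTL modulo theories.
In \emph{CAV}, 2025.

\bibitem{RS23}
A.~Rodríguez and C.~Sánchez.
Boolean abstractions for realizability modulo theories.
In \emph{CAV}, 2023. Extended version: arXiv:2310.17292.

\bibitem{Ros82}
J.~G. Rosenstein.
\emph{Linear Orderings}. Academic Press, 1982.

\bibitem{Rub74}
M.~Rubin.
Theories of linear order. \emph{Israel J. Math.}, 17(4):392--443, 1974.

\bibitem{Win25}
S.~Winkler.
First-order LTLf synthesis with lookback. arXiv:2508.18149, 2025.

\end{thebibliography}

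\end{document}
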